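\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}

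\title{On commutative subrings of Sklyanin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the elliptic analogue of the Weyl algebra defined by a three-dimensional Sklyanin algebra with a translation of infinite order. We determine the spectral curves of all commutative subrings of rank one in $A$. They are the normalizations of the curves that meet the anticanonical curve once on certain blow-ups of the plane at nine points. For every such $A$ these curves are dense in the moduli space of pointed curves of each genus, although a very general curve of genus at least six is not among them.
\end{abstract}

\section{Introduction}

The study of commuting elements in rings of operators goes back to Schur \cite{Sc} and Burchnall--Chaundy \cite{BC}. It took its geometric form in the works of Krichever \cite{Kr} and Mumford \cite{Mu}.

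Recall that a nontrivial commutative ring of ordinary differential operators is a ring of functions on an algebraic curve, the \emph{spectral curve}, with poles at one marked point. The greatest common divisor of the orders of its elements is called its \emph{rank}. If the coefficients are arbitrary power series, every pointed curve occurs, already in rank one. It is much harder to decide which curves occur inside a given finitely generated algebra. For the Weyl algebra $\C[x][\partial]$, Dixmier \cite{Di} found elliptic spectral curves. Mironov \cite{Mi} found hyperelliptic ones of every genus in rank two, and Mokhov \cite{Mo} did so in higher ranks. Makar-Limanov \cite{ML} proved that in rank one the genus is zero.

The Weyl algebra is an affine part of a very degenerate noncommutative projective plane. The generic noncommutative plane is given by a Sklyanin algebra $S$, which depends on a smooth cubic $E$ and a translation $\sigma$ of $E$, see \cite{ATV1}. We always assume that $\sigma$ has infinite order. The curve $E$ is cut out by a central element $h$ of degree three, and the role of the Weyl algebra is played by
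$$
A=S[h^{-1}]_0 .
$$
The order of an operator is replaced by the order of the pole along $E$. Commutative subrings of $A$ again have a rank and a spectral curve, and the same question arises: which curves occur? For a commutative plane L\"uroth's theorem would allow only rational curves. We know of no earlier example of positive genus in $A$.

Two earlier lines of work are close to this question. Krichever and Zabrodin \cite{KZ} showed that a generator of the four-dimensional Sklyanin algebra acts, for integer spin, as a finite-gap difference operator. There the commuting operators are taken in a larger ring of difference operators. Rains \cite{Ra1,Ra2} proved that suitable two-dimensional moduli spaces of sheaves on noncommutative rational surfaces are commutative rational surfaces with $K^2=0$, and constructed the corresponding derived equivalences. The complex used below should be regarded as an explicit form of one of his universal families. We build it directly and do not use his results.

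In this paper we answer the question in rank one (theorem \ref{main}). Consider the rational surfaces that contain $E$ as an anticanonical divisor with normal bundle $\cO_E(s-\sigma^3s)$. The spectral curves of rank one are exactly the normalizations of the integral curves $\Gamma$ on these surfaces with $\Gamma\cdot E=1$.

The answer is very different from that for the Weyl algebra. In every genus, $A$ has a maximal commutative subring whose spectrum is a smooth Brill--Noether--Petri general curve minus a point (example \ref{duval}). For a fixed $A$, the spectral curves of rank one are dense in $\cM_{g,1}$ in the complex topology (theorem \ref{dense}). They depend on at most $g+8$ parameters (corollary \ref{count}), so a very general curve of genus $g\ge6$ does not occur in rank one. We do not classify subrings of higher rank.

\bigskip

The classification takes three steps. First we study the syzygies of degree four of a pair of linear forms in $S$, and assemble them into a complex of $S[h^{-1}]$-modules over a blown-up plane. Next we restrict this complex to a curve $\Gamma$. Its cohomology turns out to be a free module of rank one, so the functions on $\Gamma\setminus E$ act through elements of $A$. Finally, starting from a commutative subring, we recover the surface and the curve from a minimal free resolution.

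Section 2 fixes the notation and contains the first step. Section 3 contains the other two. In section 4 we give examples and prove the density theorem.

\section{Sklyanin algebras and rational surfaces}

\subsection{General setting}

\subsubsection{Generalities}

The ground field is $\C$, and subrings are assumed to contain it. The algebra $S$ has generators $x_i$, $i\in\Z/3$, of degree one and relations
$$
\lambda_1x_{i+1}x_{i+2}+\lambda_2x_{i+2}x_{i+1}+\lambda_3x_i^2=0 .
$$
We regard $V=S_1$ as the space of linear forms on $\PP$, and write $R\subset V\otimes V$ for the space of relations. We assume that the zero locus of $R$ in $\PP\times\PP$ is the graph of a translation $\sigma$ of infinite order of a smooth cubic $E$.

For $s\in\PP$ let $W_s\subset V$ be the space of forms vanishing at $s$. These spaces form the bundle $W=\ker(V\otimes\cO\to\cO(1))$, and $\det W=\cO(-1)$. Put $\cL=\cO_E(1)$ and $\cL_n=\cL\otimes\cL^\sigma\otimes\dots\otimes\cL^{\sigma^{n-1}}$, where a superscript denotes pull-back.

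Modules are graded right modules unless stated otherwise. We use the following known facts. They also hold for $S_K=K\otimes S$, where $K\supset\C$ is any field.

\begin{itemize}
\item[(S1)] \cite{ATV1,ATV2} The algebra $S$ is a noetherian domain of global dimension three with Hilbert series $(1-t)^{-3}$. On either side the trivial module has a resolution $0\to S(-3)\to S(-2)^3\to S(-1)^3\to S$ whose outer maps are given by the generators.

\item[(S2)] \cite{ATV1,AV} There is a central $h\in S_3$ such that $\bar S=S/hS=\bigoplus_n H^0(E,\cL_n)$, with product $a\cdot b=a\,b^{\sigma^m}$ for $a\in\bar S_m$. Finitely generated $\bar S$-modules, modulo finite-dimensional ones, form a category equivalent to that of coherent sheaves on $E$. The module $\bar S/\sum a_i\bar S$ corresponds to the structure sheaf of the common zero scheme of the sections $a_i$.

\item[(S3)] \cite{ATV2} For $s\in E$ the point module $\Pi_s=S/W_sS$ has Hilbert series $(1-t)^{-1}$ and is annihilated by $h$. The same holds for the left module $S/SW_s$. In high degrees $\Pi_s(1)$ is isomorphic to $\Pi_{\sigma s}$.

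\item[(S4)] \cite{AZ,YZ} For a finitely generated module $M$ put $H^i(M)=\varinjlim_n\Ext^i(S_{\ge n},M)_0$. The value at $0$ of the Hilbert polynomial of $M$ is $\sum_{i=0}^2(-1)^i\dim H^i(M)$. The space $H^2(M)$ is dual to $\Hom(M,S(-3))_0$.
\end{itemize}

We write $\bar a$ for the image of $a\in S$ in $\bar S$. Let $Q$ be the graded quotient ring of $S$, and put
$$
\Lambda=S[h^{-1}],\qquad A=\Lambda_0,\qquad D=Q_0 .
$$
Since $\bar S$ is a domain, divisibility by $h$ defines a valuation $v$ on the homogeneous elements of $Q$. The residue field of $v$ on the skew field $D$ is $\C(E)$. The \emph{order} of $a\in D$ is $\ord a=-v(a)$. The elements of $A$ of order at most $n$ form the space $S_{3n}h^{-n}$. In particular, non-constant elements of $A$ have positive order.

\subsubsection{Spectral curves}

The next lemma follows the classical argument for differential operators, cf. \cite{Sc,Am}.

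\begin{lemma}\label{centr}
Let $B\ne\C$ be a commutative subring of $A$, and let $r$ be the greatest common divisor of the orders of its non-zero elements.
\begin{enumerate}
\item The ring $B$ is finitely generated. Its fraction field $K$ is the function field of a smooth projective curve $C$. There is a point $p\in C$ such that $v|_K=r\,v_p$, and the normalization of $B$ is $\cO(C\setminus p)$.
\item If $P\in B$ is non-constant, then $[K:\C(P)]=\ord P/r$.
\item If $r=1$ and $B$ is normal, then $B$ is a maximal commutative subring of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\in B$ have order $d>0$. Conjugation by $P$ acts on the residue field $\C(E)$ as $\sigma^{3d}$, whose only invariants are the constants. So if $b_1,b_2\in B$ have the same order, the residue of $b_1b_2^{-1}$ is a constant $\gamma$, and $\ord(b_1-\gamma b_2)<\ord b_1$.

Choose an element of $B$ of least order in each class of orders modulo $d$. By the previous paragraph these $d/r$ elements generate $B$ as a $\C[P]$-module. Hence $K=\C(C)$ and $[K:\C(P)]\le d/r$. The valuation $v|_K$ equals $rv_p$ for some $p\in C$, and $P$ has a pole of order $d/r$ at $p$. Therefore $P$ has no other poles. Items 1 and 2 follow.

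If $r=1$, a commutative subring $B'\supset B$ has the same fraction field by item 2. It is also integral over $\C[P]$. This gives item 3.
\end{proof}

\begin{defin}
The number $r$ is the \emph{rank} of $B$. The smooth pointed curve $(C,p)$ is the \emph{spectral curve} of $B$.
\end{defin}

\subsection{Syzygies of two linear forms}

Multiplication in $S$ gives a map $\mu:V\otimes W\to S_2\otimes\cO$ between bundles of rank six on $\PP$. Its determinant $\Delta$ is a section of $\cO(3)$. Below, $w_1,w_2$ is a basis of $W_s$ or a local frame of $W$.

\begin{lemma}\label{rel}
The map $\mu_s$ is bijective for $s\notin E$. For $s\in E$ its kernel is spanned by one tensor $\ell_1\otimes w_1+\ell_2\otimes w_2$, where $\ell_1,\ell_2$ is a basis of $W_{\sigma^2s}$. In this case the sequence
\begin{equation}\label{point}
0\to S(-2)\xrightarrow{\binom{w_1}{w_2}}S(-1)^2\xrightarrow{(\ell_1\ \ell_2)}S\to\Pi_{\sigma^2s}\to0
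\end{equation}
is exact, and every solution of $u_1w_1+u_2w_2=0$ in $S$ has the form $(u_1,u_2)=(a\ell_1,a\ell_2)$.
\end{lemma}

\begin{proof}
The kernel of $\mu_s$ is the kernel of the map $R\to V$, $\rho\mapsto\rho(\cdot,s)$. The image of this map vanishes at a point $q$ exactly when $(q,s)$ lies on the graph of $\sigma$. So the image is $V$ for $s\notin E$, and $W_{\sigma^{-1}s}$ for $s\in E$. This gives the dimension of the kernel.

Let $s\in E$. The forms $\ell_1,\ell_2$ are independent because $S$ is a domain. Let $q$ be their common zero. The map $\rho\mapsto\rho(q,\cdot)$ is not injective on $R$, so $q\in E$. On $E$ we have $\ell_1/\ell_2=-(w_2/w_1)^\sigma$, and hence $\cL(-q)\simeq(\cL(-s))^\sigma$. These bundles have degree two, and comparing them in the group law gives $q=\sigma^2s$.

The last two claims follow from (S3) by comparing Hilbert series, since $(1-2t+t^2)(1-t)^{-3}=(1-t)^{-1}$.
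\end{proof}

Thus $\Delta$ is an equation of $E$. The kernels of $\mu_s$ form a line bundle $\cR$ on $E$, and the proof gives an exact sequence
$$
0\to\cR\to R\otimes\cO_E\to (W|_E)^{\sigma^{-1}}\otimes\cL\to0 .
$$
Taking determinants, we obtain
\begin{equation}\label{N}
\cR\otimes\cL^4\simeq\cL^3\otimes N^{-1},\qquad\text{where}\quad N=\cL\otimes(\cL^{\sigma^{-1}})^{-1}\simeq\cO_E(s-\sigma^3s).
\end{equation}
The bundle $N$ has degree zero and infinite order. Put $\cG=\cL_4\otimes(\cL^{\sigma^4})^{-1}$; this bundle has degree nine.

\begin{prop}\label{syz}
\begin{enumerate}
\item Let $s\notin E$. The solutions $(u_1,u_2)\in S_4^2$ of $u_1w_1+u_2w_2=0$ correspond bijectively to the sections $c\in H^0(E,\cG)$ by the rule
\begin{equation}\label{symbol}
\bar u_1=c\,w_2^{\sigma^4},\qquad \bar u_2=-c\,w_1^{\sigma^4}.
\end{equation}
\item For fixed $c$ the tensors $\Delta\cdot(u_1\otimes w_1+u_2\otimes w_2)$ extend to a section $u_c$ of $S_4\otimes W(4)$ on $\PP$. Its restriction to $E$ is $h\rho_c$ with $\rho_c\in H^0(E,\cR\otimes\cL^4)$.
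\item The map $c\mapsto\rho_c$ is an isomorphism $H^0(E,\cG)\to H^0(E,\cR\otimes\cL^4)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. The forms $w_1,w_2$ have no common zero on $E$. So the equation $\bar u_1w_1^{\sigma^4}+\bar u_2w_2^{\sigma^4}=0$ is equivalent to (\ref{symbol}) for a unique $c$. Given $c$, lift the right-hand sides of (\ref{symbol}) to $u_1',u_2'\in S_4$. Then $u_1'w_1+u_2'w_2=h\gamma$ with $\gamma\in S_2$. The unique solution with this reduction is $\sum u_i'\otimes w_i-h\mu_s^{-1}(\gamma)$.

2. Choose the lifts by means of one linear map $V\to S_4$ lifting $w\mapsto c\,w^{\sigma^4}$. Then $\sum u_i'\otimes w_i$ depends linearly on $w_1\wedge w_2$. It therefore defines a section $u'$ of $S_4\otimes W(1)$ on all of $\PP$, and $\gamma$ becomes a section of $S_2\otimes\cO(1)$. Let $\mu^*$ be the adjugate of $\mu$. Then
$$
u_c=\Delta u'-h\mu^*(\gamma),\qquad \rho_c=-\mu^*(\gamma)|_E .
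$$
Since $\mu\mu^*=\Delta$, the section $\rho_c$ takes values in $\ker\mu$.

3. The map is linear and both spaces have dimension nine, so it is enough to prove injectivity. Suppose that $\rho_c(s)=0$ for some $s\in E$. Since $\mu_s$ has corank one, $\gamma(s)$ lies in its image. Hence (\ref{symbol}) lifts to a solution at this point $s$ as well. By lemma \ref{rel} there is $a\in S_3$ with
$$
c\,w_2^{\sigma^4}=\bar a\,\ell_1^{\sigma^3},\qquad -c\,w_1^{\sigma^4}=\bar a\,\ell_2^{\sigma^3}.
$$
The right-hand sides vanish at $\sigma^{-1}s$. The sections $w_i^{\sigma^4}$ do not both vanish there, because $\sigma^3s\ne s$. So $c(\sigma^{-1}s)=0$. In particular $\rho_c=0$ implies $c=0$.
\end{proof}

\begin{nt}\label{field}
Lemma \ref{rel} and item 1 of proposition \ref{syz} hold, with the same proofs, for $S_K$ and $s\in\PP(K)$.
\end{nt}

\subsection{Admissible surfaces}

\begin{defin}\label{adm}
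An \emph{admissible surface} is a smooth projective rational surface $Y$ together with an embedding of $E$ as an anticanonical divisor with normal bundle $N$.
\end{defin}

Let $0\ne c\in H^0(E,\cG)$. Blow up the nine points of the divisor $\dv\rho_c$ one after another, each time on the strict transform of $E$. Call the result $Y_c$. Let $H$ be the class of a line and $e_1,\dots,e_9$ the total transforms of the exceptional curves. The strict transform of $E$, again written $E$, has class $3H-\sum e_i$. By (\ref{N}) the surface $Y_c$ is admissible. By proposition \ref{syz}, every divisor in $|\cL^3\otimes N^{-1}|$ equals $\dv\rho_c$ for some $c$.

\begin{lemma}\label{class}
Let $Y$ be an admissible surface and $\Gamma\subset Y$ an integral curve of arithmetic genus $n$ with $\Gamma\cdot E=1$. Then the pair $(Y,E)$ is isomorphic to some $(Y_c,E)$ in such a way that $\Gamma\sim e_9+nE$.
\end{lemma}

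\begin{proof}
The divisor $E$ is nef and $E^2=0$. By adjunction $\Gamma^2=2n-1$. So the class $e=\Gamma-nE$ satisfies $e^2=-1$ and $e\cdot E=1$. We have $\chi(\cO(e))=1$ and $h^2(e)=h^0(-E-e)=0$, so $e$ is effective. Write
$$
e\sim e'+mE+Z,
$$
where $e'$ is an integral curve with $e'\cdot E=1$, $m\ge0$, and $Z$ is effective and disjoint from $E$. Adjunction for $e'$ gives
$$
-1\le e'^2=-1-2m-2\,\Gamma\cdot Z+Z^2 .
$$
Here $\Gamma\cdot Z\ge0$, and $Z^2\le0$ by the Hodge index theorem. Hence $m=0$, $Z^2=0$ and $e'^2=-1$. By the Hodge index theorem again, and since $Y$ is rational, $aZ\sim bE$ for some integers $a>0$ and $b$. Restriction to $E$ shows that $N^b$ is trivial. So $b=0$ and $Z=0$, and $e$ is the class of a $(-1)$-curve.

Contracting this curve gives a weak del Pezzo surface of degree one. Such a surface is obtained from the plane by eight blow-ups \cite[\S8.1]{Do}. Thus $Y$ is obtained from the plane by nine blow-ups, and $e$ is the last exceptional curve. At each stage the anticanonical curve meets the exceptional curve once. Hence $E$ maps isomorphically onto a plane cubic, and all centres lie on $E$.

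Any two line bundles of degree three on $E$ differ by a translation, and translations preserve $N$. So we may assume that this cubic is the original $E\subset\PP$. The divisor of the centres then belongs to $|\cL^3\otimes N^{-1}|$.
\end{proof}

\subsection{The basic complex}

Let $Y=Y_c$. We write $W$ also for its pull-back to $Y$. The restriction of $u_c$ to $E$ vanishes on $\dv\rho_c$, so at each of the nine blow-ups we can divide by an equation of the exceptional curve. This turns $u_c$ into a section $u=u_1\otimes w_1+u_2\otimes w_2$ of $S_4\otimes W(H+E)$. It turns $\Delta$ into a section $\varepsilon$ of $\cO_Y(E)$ with divisor $E$. Proposition \ref{syz} gives two properties of $u$.
\begin{itemize}
\item[(U1)] At a point of $Y\setminus E$ neither $u_1$ nor $u_2$ lies in $hS$. Indeed, $\bar u_1=\varepsilon c\,w_2^{\sigma^4}$ and $\bar u_2=-\varepsilon c\,w_1^{\sigma^4}$.
\item[(U2)] At a point of $E$ the pair $(u_1,u_2)$ is a non-zero scalar multiple of $(h\ell_1,h\ell_2)$.
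\end{itemize}

\begin{defin}
Let $\cK$ be the complex of graded right $\cO_Y\otimes\Lambda$-modules
$$
\cO(-H)\otimes\Lambda(-5)\xrightarrow{\binom{w_1}{w_2}}W^\vee(-H)\otimes\Lambda(-4)\xrightarrow{(u_1\ u_2)}\cO(E)\otimes\Lambda ,
$$
placed in degrees $-2,-1,0$. The maps are left multiplications.
\end{defin}

\begin{lemma}\label{acyc}
The complex $\cK|_E$ and its fibres are exact. Let $X$ be either $Y$ or an integral curve in $Y$ different from $E$, and let $\mathcal F$ be a line bundle on $X$. Then restriction is an isomorphism
$$
\RG(X,\cK|_X\otimes\mathcal F)\simeq\RG(X\setminus E,\cK|_X\otimes\mathcal F).
$$
\end{lemma}

\begin{proof}
On $E$ replace $\Lambda$ by $S$ and $u$ by $u/h$. In each degree we get a complex of vector bundles. By (U2) its fibres are, up to a shift of the grading, the resolutions (\ref{point}). So this complex is a resolution of a module whose graded pieces are vector bundles. The element $h$ acts by zero on the fibres of that module, and hence on the module itself. Inverting $h$ shows that $\cK|_E$ and its fibres are exact.

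A bounded exact complex of flat modules stays exact after any pull-back. Therefore every inclusion $\cK|_X\otimes\mathcal F(kE)\to\cK|_X\otimes\mathcal F((k+1)E)$ is a quasi-isomorphism. It remains to take the direct limit over $k$.
\end{proof}

\begin{prop}\label{coh}
The map $a\mapsto\varepsilon\otimes a$ is an isomorphism $\Lambda\simeq\RG(Y,\cK)$. Moreover, $\RG(Y,\cK(-e_9-nE))=0$ for all $n$.
\end{prop}

\begin{proof}
The bundles $\cO(-1)$ and $W^\vee(-1)\simeq W$ have no cohomology on $\PP$, so their pull-backs have none on $Y$. Since $N$ has no cohomology, $\RG(Y,\cO(E))=\C\varepsilon$. This proves the first claim.

On $e_9\simeq\mathbb P^1$ the bundles $\cO(-H)$ and $W^\vee(-H)$ are trivial, and $\cO(E)$ has degree one. So $\RG(e_9,\cK|_{e_9})$ is the complex of global sections. Evaluation at the point $e_9\cap E$ maps it onto the fibre of $\cK$, which is exact. The kernel of the evaluation is $\varepsilon|_{e_9}\otimes\Lambda$. Hence $\RG(Y,\cK)\to\RG(e_9,\cK|_{e_9})$ is an isomorphism, and $\RG(Y,\cK(-e_9))=0$. By lemma \ref{acyc}, twisting by $E$ does not change the cohomology.
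\end{proof}

\section{Classification of spectral curves of rank one}

\subsection{From curves to commutative subrings}

\begin{theo}\label{constr}
Let $Y$ be an admissible surface, $\Gamma\subset Y$ an integral curve with $\Gamma\cdot E=1$, and $p=\Gamma\cap E$. Then there is an embedding of algebras
$$
j:\cO(\Gamma\setminus p)\hookrightarrow A
$$
such that $\ord j(f)$ is the order of the pole of $f$ at $p$. In particular its image has rank one.
\end{theo}

\begin{proof}
The point $p$ is smooth on $\Gamma$, and $\Gamma\setminus p$ is affine. Let $B$ be its coordinate ring. By lemma \ref{class} we may assume that $Y=Y_c$ and $\Gamma\sim e_9+nE$. Proposition \ref{coh} gives $\RG(Y,\cK(-\Gamma))=0$. Together with lemma \ref{acyc} this gives
$$
\Lambda\simeq\RG(Y,\cK)\simeq\RG(\Gamma,\cK|_\Gamma)\simeq\RG(\Gamma\setminus p,\cK|_\Gamma).
$$
Trivialize $\cO(E)$ on $\Gamma\setminus p$ by $\varepsilon$. The zeroth cohomology of the last complex is $(B\otimes\Lambda)/I$, where the graded right ideal $I$ is the image of $u$. Thus
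$$
B\otimes\Lambda=(1\otimes\Lambda)\oplus I .
$$
Define $j(f)\in A$ by $f\otimes1\equiv1\otimes j(f)$ modulo $I$. Since $B\otimes1$ is central,
$$
ff'\otimes1\equiv(f\otimes1)(1\otimes j(f'))\equiv1\otimes j(f)j(f').
$$
So $j$ is a homomorphism, and $I$ is the kernel of the map $f\otimes a\mapsto j(f)a$.

The kernel of $j$ is a prime ideal. Suppose it is the maximal ideal $\mathfrak m$ of a point $x$. Then $I=\mathfrak m\otimes\Lambda$, so $u(x)=0$, contrary to (U1). Hence $j$ is injective and extends to $\C(\Gamma)\to D$. The valuation $v\circ j$ is negative on the non-constant elements of $B$, so it equals $rv_p$ for some integer $r\ge1$.

By (U2), in suitable trivializations near $p$ we have
$$
u_1|_\Gamma=1\otimes h\ell_1+\sum f_i\otimes a_i,\qquad 0\ne\ell_1\in V,\quad a_i\in S_4,\quad f_i(p)=0 .
$$
This element lies in $\C(\Gamma)\cdot I$, so $h\ell_1=-\sum j(f_i)a_i$. The left-hand side has valuation $1$, and the right-hand side has valuation at least $r$. Therefore $r=1$.
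\end{proof}

\begin{corol}\label{graded}
The graded ring $\bigoplus_{n\ge0}H^0(\Gamma,\cO(np))$ embeds in $S$ by $f\mapsto j(f)h^n\in S_{3n}$. If $\Gamma$ is smooth, then the image of $j$ is a maximal commutative subring of $A$.
\end{corol}

\begin{proof}
The first claim restates the theorem. The second follows from lemma \ref{centr}.
\end{proof}

\subsection{From commutative subrings to curves}

Let $B\subset A$ be a commutative subring of rank one with spectral curve $(C,p)$, and let $K\subset D$ be its fraction field. Then $Q$ is an $S_K$-module, with $K$ acting on the left and $S$ on the right. We study its cyclic submodule $M=KS$. Dimensions and Hilbert polynomials are taken over $K$.

\begin{defin}
A finitely generated $S_K$-module is \emph{constant} if it has a finite filtration in which each factor is finite-dimensional or is isomorphic in high degrees to $K\otimes\Pi_s$ for some $s\in E(\C)$.
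\end{defin}

Point modules are simple modulo finite-dimensional modules. So by (S3) the class of constant modules is closed under subquotients, extensions and shifts. Under (S2), constant $\bar S_K$-modules correspond to the sheaves of finite length on $E_K$ supported at points of $E(\C)$.

\begin{lemma}\label{norm}
After replacing $K$ by a conjugate subfield of $D$, we may assume that $M=KS$ has Hilbert polynomial $3n+\chi$ with $\chi\in\{0,1\}$, and that $M/hM$ is constant.
\end{lemma}

\begin{proof}
Conjugation does not change $v$. On $K$ this valuation is $v_p$, and its residue field is $\C$. Therefore elements of $S_n$ that are linearly independent in $\bar S_n$ are left linearly independent over $K$: one scales a relation so that the least valuation of its coefficients is zero, and reduces modulo $h$. Thus
\begin{equation}\label{lower}
\dim KS_n\ge3n\qquad(n\ge1),
\end{equation}
both for $K$ and for all its conjugates.

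Choose $P=ah^{-d}\in B$ of order $d>0$, where $a\in S_{3d}$, and put $F=\C(P)$. The module $FS$ is a quotient of $S_F/(1\otimes a-P\otimes h^d)S_F$, so $\dim_FFS_n\le3dn+O(1)$. The field $K$ is spanned over $F$ by finitely many elements of $B$. They lie in $S_{3k}h^{-k}$ for some $k$, so $M_n\subset FS_{n+3k}h^{-k}$. By lemma \ref{centr} we have $[K:F]=d$. In view of (\ref{lower}), the Hilbert polynomial of $M$ is $3n+\chi$ with $\chi\ge0$.

The module $M/hM$ is a quotient of $\bar S_K/\bar a\bar S_K$, and $\bar a\ne0$. So it is constant, and so are all $M/h^kM$. It follows that $M'/hM'$ is constant for every finitely generated submodule $M'\subset M[h^{-1}]$. Indeed, after multiplying by a power of $h$ we may assume $M'\subset M$. By the Artin--Rees lemma for the central element $h$, we have $M'\cap h^kM\subset hM'$ for large $k$. Hence $M'/hM'$ is a subquotient of $M/h^kM$.

If $\chi\le1$ we are done, so let $\chi\ge2$. The constant module $M/hM$ has Hilbert polynomial $9$, so it has a quotient with Hilbert polynomial $1$. The kernel of the map from $M$ to this quotient has Hilbert polynomial $3n+\chi-1$. Repeating this step, we obtain $M'\subset M$ with Hilbert polynomial $3n+1$.

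The module $M'$ is torsion, so $H^2(M')=0$, and (S4) gives $H^0(M')\ne0$. Thus there is a non-zero homomorphism $\varphi:(S_K)_{\ge k}\to M'$ of degree zero. Put $m=\varphi(h^k)h^{-k}\in D$. Since $h$ is central, $\varphi(b)=mb$ for all $b\in S_{\ge k}$. In particular $m\ne0$. The submodule $KmS\subset M[h^{-1}]$ lies in $M'$ in high degrees, and it is isomorphic to $(m^{-1}Km)S$. By (\ref{lower}) the field $m^{-1}Km$ has the required properties.
\end{proof}

From now on $K$ is chosen as in lemma \ref{norm}. Write $M=S_K/J$. Since $S\subset M\subset Q$, we have
\begin{equation}\label{rankone}
M\otimes_SQ=Q .
\end{equation}
The next lemma is the first case of the description of ideals by De Naeghel and Van den Bergh \cite{DV}. We repeat their argument, because $K$ is not algebraically closed.

\begin{lemma}\label{res}
Either $J$ is generated by one element of degree three, or it has a minimal resolution
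$$
0\to S_K(-5)\to S_K(-4)^2\to J\to0 .
$$
\end{lemma}

\begin{proof}
No non-zero element of $M$ is annihilated by $V$. By (S1) this means that $\Tor_3^{S_K}(M,K)=0$. So $J$ has a minimal resolution
$$
0\to\bigoplus_{i=1}^kS_K(-3-b_i)\to\bigoplus_{i=0}^kS_K(-3-a_i)\to J\to0,
$$
with $a_0\le\dots\le a_k$ and $b_1\le\dots\le b_k$.

We claim that $d_i=b_i-a_i\ge1$ for $1\le i\le k$. Otherwise the first $i$ relations involve only the first $i$ generators. These generators then span a torsion submodule of $J$, which is impossible.

Comparing Hilbert polynomials gives $\sum b_i=\sum a_i$ and $\sum b_i^2-\sum a_i^2=2\chi$. Therefore $\sum d_i=a_0$ and
$$
2\ge2\chi=\sum_{i=1}^k(2a_id_i+d_i^2)-a_0^2\ge a_0^2+a_0 .
$$
If $a_0=0$, then $k=0$. Otherwise $a_0=1$, $k=1$, $d_1=1$ and $a_1=\chi=1$.
\end{proof}

\begin{prop}\label{converse}
There are an admissible surface $Y$ and a morphism $f:C\to Y$ with $f^*E=p$.
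\end{prop}

\begin{proof}
If $C$ is rational, we can map it isomorphically onto $e_9$ in any $Y_c$. So let $C$ have positive genus.

Suppose first that $J$ is generated by one element $b$ of degree three. Multiplication by $h$ is injective on $M$, so $\bar b\ne0$. Since $M/hM$ is constant, the divisor of $\bar b$ is defined over $\C$. After rescaling, $b=1\otimes b_0-\theta\otimes h$ with $b_0\in S_3\setminus\C h$ and $\theta\in K$. Then $\theta=b_0h^{-1}$ in $D$, and $M\otimes_SQ=K\otimes_{\C(\theta)}Q$. By (\ref{rankone}) we get $K=\C(\theta)$, a contradiction.

So $J$ has two generators $u_1,u_2$ of degree four and one relation $u_1w_1+u_2w_2=0$ with $w_i\in K\otimes V$. The forms $w_i$ are independent over $K$, because the $u_i$ are independent and $S_K$ is a domain. They define a point $s\in\PP(K)$.

Suppose that $s\in E(K)$. By lemma \ref{rel} and remark \ref{field}, $u_i=a\ell_i$ with $a\ne0$ of degree three. By (S3) we have $h\in\ell_1S_K+\ell_2S_K$. Hence $ah\in J$, and so $a\in J$. This is impossible, since $J_3=0$.

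Thus $s\notin E(K)$, and $(u_1,u_2)$ corresponds by (\ref{symbol}) to a non-zero $c\in K\otimes H^0(E,\cG)$. By (S2), the module $M/hM$ corresponds to the structure sheaf of $\dv c$. This divisor is therefore defined over $\C$, and after rescaling the $u_i$ we have $c\in H^0(E,\cG)$.

Put $Y=Y_c$. The $K$-point $s$ of $\PP\setminus E\subset Y$ extends to a morphism $f:C\to Y$ whose image is not contained in $E$. By the uniqueness in proposition \ref{syz}, the generic fibre of $f^*\cK$ is the free resolution of $M$ with $h$ inverted.

Consider the complex $\mathcal T=(f^*\cK\otimes_\Lambda Q)_0$ of sheaves of right $D$-vector spaces on $C$. We compute its Euler characteristic over $D$ in two ways. Each $Q_i$ is one-dimensional over $D$. The bundles $f^*\cO(-H)$ and $f^*W^\vee(-H)$ have the same degree, and the alternating sum of the three ranks is zero. By the Riemann--Roch theorem the Euler characteristic is $\deg f^*E$.

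On the other hand, the fibre of $\mathcal T$ at a closed point is a complex $Q_{-5}\to Q_{-4}^2\to Q_0$. Both maps are non-zero, the second by (U1) and (U2), so the fibre is exact. Hence a local parameter acts bijectively on the cohomology of the stalk. It follows that $\mathcal T$ is quasi-isomorphic to its generic fibre, regarded as a complex of constant sheaves. By (\ref{rankone}) the only cohomology of the generic fibre is $D$, in degree zero. Therefore $\deg f^*E=1$.

It remains to show that $f(p)\in E$. Otherwise, by (U1), the first component of $f^*u$ near $p$ has the form $1\otimes a+\sum f_i\otimes a_i$, with $a\in S_4\setminus hS$, $a_i\in S_4$ and $f_i(p)=0$. This component lies in $J$. So $a=-\sum f_ia_i$ has positive valuation, a contradiction.
\end{proof}

\subsection{The classification theorem}

A morphism $f:C\to Y$ with $f^*E=p$ is birational onto its image $\Gamma$, and $\Gamma\cdot E=1$. So theorem \ref{constr} and proposition \ref{converse} give the main result.

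\begin{theo}\label{main}
Let $S$ be a three-dimensional Sklyanin algebra with $\sigma$ of infinite order, and $A=S[h^{-1}]_0$. For a smooth connected projective curve $C$ and a point $p\in C$ the following are equivalent:
\begin{enumerate}
\item $(C,p)$ is the spectral curve of a commutative subring of rank one in $A$;
\item there are a smooth projective rational surface $Y$, containing $E$ as an anticanonical divisor with normal bundle $\cO_E(s-\sigma^3s)$, and a morphism $f:C\to Y$ with $f^*E=p$.
\end{enumerate}
\end{theo}

\begin{corol}\label{count}
The spectral curves of rank one and genus $g\ge1$ lie in a countable union of subvarieties of $\cM_{g,1}$ of dimension at most $g+8$. For $g\ge6$ a very general curve of genus $g$ is not a spectral curve of rank one, whichever point is marked.
\end{corol}

\begin{proof}
By lemma \ref{class} it is enough to consider the surfaces $Y_c$. They depend on eight parameters, and the maps $f$ form countably many families of finite type. Fix $Y$. By \cite[ch.~XXI, \S9]{ACG}, the dimension of a family of curves of geometric genus $g$ on $Y$ is at most $h^0(C,N_f/\mathrm{torsion})$. Here $f:C\to Y$ is the normalization of a general member and $N_f$ is its normal sheaf. In our case $N_f/\mathrm{torsion}$ is a line bundle of degree at most $2g-2+\deg f^*E=2g-1$, so it has at most $g$ independent sections. Finally, $g+8<3g-3$ for $g\ge6$.
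\end{proof}

\begin{nt}
For a subring of rank $r$ the module $KS$ has multiplicity $3r$, and lemma \ref{res} no longer applies. We do not know which curves occur for $r>1$.
\end{nt}

\section{Examples}

\begin{ex}
Let $C$ be any elliptic curve. Embed it as a plane cubic transversal to $E$, and let $p$ be one of the nine intersection points. Add a ninth point to the other eight so as to get a divisor in $|\cL^3\otimes N^{-1}|$. The added point differs from $p$, since $N$ is non-trivial. On the corresponding surface $Y_c$ the strict transform of $C$ meets $E$ only at $p$, and does so transversally.

By corollary \ref{graded}, for any $g_2,g_3\in\C$ with $g_2^3\ne27g_3^2$ there are commuting elements $P_2\in S_6$ and $P_3\in S_9$, not divisible by $h$, such that
$$
P_3^2=4P_2^3-g_2P_2h^4-g_3h^6 .
$$
\end{ex}

\begin{ex}\label{duval}
Let $p_1+\dots+p_9\in|\cL^3\otimes N^{-1}|$ be very general, and let $Y_c$ be the corresponding surface. The members of $|e_9+gE|$ are the Du Val curves. They have degree $3g$, multiplicity $g$ at $p_1,\dots,p_8$, and multiplicity $g-1$ at $p_9$.

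The surface has no $(-2)$-curves. Indeed, the class $dH-\sum m_ie_i$ of such a curve restricts trivially to $E$. Our points are constrained only by the value of their sum, so all $m_i$ must be equal. The class is then a multiple of $E$ and has square zero, a contradiction.

Arbarello, Bruno, Farkas and Sacc\`a \cite[\S\S2, 3]{ABFS} proved the following. If there are no $(-2)$-curves and $\cO_E(E)$ has infinite order, then a general member of $|e_9+gE|$ is a smooth irreducible Brill--Noether--Petri general curve $C$ of genus $g$. By corollary \ref{graded}, $\cO(C\setminus p)$ is a maximal commutative subring of $A$. In particular $D$ contains function fields of curves of every genus $g$ with the maximal gonality $\lfloor(g+3)/2\rfloor$.
\end{ex}

\begin{ex}\label{kummer}
Write $E=\C/(\Z+\Z\tau)$. The bundle $N$ has a flat unitary structure with multipliers $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$. The real numbers $\alpha,\beta$ are not both rational, since $N$ has infinite order. The complement of the zero section in $N$ is the group
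$$
G=\C^2/\Xi,\qquad \Xi=\Z(1,\alpha)+\Z(\tau,\beta)+\Z(0,1).
$$
If $(z,y)$ are the coordinates on $\C^2$, the fibre coordinate is $e^{2\pi iy}$. Add the zero section $E_0$ and the infinite section $E_\infty$ to get a ruled surface $\bar G$.

Inversion in $G$ extends to an involution of $\bar G$. It interchanges $E_0$ and $E_\infty$ and has eight isolated fixed points. Let $Y$ be the minimal resolution of the eight nodes of the quotient. The image of $E_0$ in $Y$ is a copy of $E$ with normal bundle $N$. The form $dz\wedge dy$ is invariant and has divisor $-E_0-E_\infty$, so $K_Y=-E$. The form $dz$ spans the holomorphic $1$-forms on $\bar G$ and is anti-invariant, so $q(Y)=0$. By Castelnuovo's criterion $Y$ is rational. Thus $Y$ is admissible.
\end{ex}

We finish by showing that the singular curves on this one surface already give a dense set of spectral curves. The method of differentials with real and integer periods is the one that Grushevsky and Krichever \cite{GK} used for the curves of the elliptic Calogero--Moser system. Here we apply it to anti-invariant differentials on a double cover.

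\begin{theo}\label{dense}
For every $A$ as in theorem \ref{main} and every $g\ge1$, the spectral curves of commutative subrings of rank one in $A$ are dense in $\cM_{g,1}$ in the complex topology.
\end{theo}

\begin{proof}
Fix $(C,p)$. Choose two more points $q_1,q_2$ and a line bundle $\delta$ with $\delta^2\simeq\cO(q_1+q_2)$. Let $\tilde C\to C$ be the corresponding double cover, and let $p_\pm$ be the points over $p$. Put $L=K_C\otimes\delta$. The anti-invariant holomorphic forms on $\tilde C$ make up the space $\Omega=H^0(C,L)$ of dimension $g$. Let $U$ be the anti-invariant part of $H^1(\tilde C,\Z)$. It has rank $2g$, and $\Omega\subset U_\C$ is Lagrangian for the intersection form.

Take a simple arc from $p$ to $q_1$ that avoids $q_2$. Its preimage is an arc joining $p_-$ and $p_+$, and the involution reverses this arc. Intersection with it defines an anti-invariant class $\xi\in H^1(\tilde C\setminus\{p_\pm\},\Z)$. We choose the sign so that $\xi$ equals $1$ on a small loop around $p_+$.

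Let $\mathcal Z$ be the complex manifold of the following data: a small deformation of $(C,p,q_1,q_2)$ with its double cover, a form $\omega\in\Omega$, and an anti-invariant form $\eta$ whose only poles are simple poles at $p_\pm$ with residues $\pm1/2\pi i$. Thus $\eta$ is a section of $L(p)$ that does not vanish at $p$. Consider the holomorphic map
$$
\per:\mathcal Z\to U_\C\times U_\C,\qquad \per=([\omega],\,[\eta]-\xi).
$$

On the given curve let $\eta$ be the unique form with these poles and residues whose periods are all real. It is anti-invariant by uniqueness. Choose a general $\omega\in\Omega$. Then the common part $Z$ of the divisors of the sections $\omega$ and $\eta$ is contained in the base divisor of $|L|$. A line bundle of degree $2g-3$ has at most $g-1$ independent sections, so $\deg Z\le1$. Also $p\notin Z$.

We claim that $\per$ is a submersion at this point. By varying the two forms alone we see that the image of the differential contains $\Omega\times\Omega$. So a linear function that vanishes on the image is the intersection product with a pair $(\varphi,\psi)\in\Omega\times\Omega$. Now vary the complex structure by an invariant Beltrami differential $\nu$ supported away from the marked points. The variations of $\omega$ and $\eta$ are smooth closed forms with $(0,1)$-parts $\nu\omega$ and $\nu\eta$. Hence $\int_{\tilde C}\nu(\varphi\omega+\psi\eta)=0$ for all such $\nu$, and so
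$$
\varphi\omega+\psi\eta=0 .
$$
If $(\varphi,\psi)\ne0$, then both forms are non-zero, and on $C$ we get
$$
\dv\varphi+\dv\omega+p=\dv\psi+\dv\eta .
$$
Thus $\dv\psi\ge\dv\omega+p-Z$. Since $\dv\psi\sim\dv\omega$, the divisor $Z-p$ is equivalent to an effective one. This is impossible, because $\deg Z\le1$, $p\notin Z$ and $g\ge1$. The claim is proved.

The value of $\per$ at our point lies in $U_\C\times U_\R$. The pairs
\begin{equation}\label{targets}
\Bigl(\frac{a+\tau b}{m},\ \alpha a+\beta b+d\Bigr),\qquad a,b,d\in U,\quad m\in\Z_{>0},
\end{equation}
are dense in $U_\C\times U_\R$. To see this, fix $(a_0+\tau b_0,d_0)$ with $a_0,b_0,d_0\in U_\R$, and fix an accuracy. The group $\Z\alpha+\Z\beta+\Z$ is dense in $\R$. So we can approximate $d_0$ by $\alpha a+\beta b+d$ with this accuracy, keeping $a-ma_0$ and $b-mb_0$ bounded independently of $m$. Then we let $m\to\infty$.

A submersion is open. Hence arbitrarily close to our point there is a point $(C',p',q_1',q_2',\omega',\eta')$ of $\mathcal Z$ whose periods have the form (\ref{targets}). Over a closed cycle $\gamma$ the pair $(m\omega',\eta')$ has the period
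$$
a(\gamma)(1,\alpha)+b(\gamma)(\tau,\beta)+(d+\xi)(\gamma)(0,1)\in\Xi .
$$
Integration from the ramification point over $q_1'$ therefore gives a map $\tilde C'\setminus\{p'_\pm\}\to G$. It carries the involution of $\tilde C'$ to the inversion of $G$.

The function $\exp(2\pi i\int\eta')$ has a simple zero at $p_+'$ and a simple pole at $p_-'$. So the map extends to $\tilde C'\to\bar G$, and $E_0$, $E_\infty$ pull back to $p_+'$, $p_-'$. Passing to the quotients, we get a morphism $f$ from $C'$ to the surface $Y$ of example \ref{kummer} with $f^*E=p'$. By theorem \ref{main}, $(C',p')$ is a spectral curve of rank one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} S.~A.~Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. 8 (1958), 1--10.

\bibitem{ABFS} E.~Arbarello, A.~Bruno, G.~Farkas, G.~Sacc\`a, \emph{Explicit Brill--Noether--Petri general curves}, Comment. Math. Helv. 91 (2016), 477--491; arXiv:1511.07321.

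\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves, II}, Springer, 2011.

\bibitem{ATV1} M.~Artin, J.~Tate, M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem{ATV2} M.~Artin, J.~Tate, M.~Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. 106 (1991), 335--388.

\bibitem{AV} M.~Artin, M.~Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra 133 (1990), 249--271.

\bibitem{AZ} M.~Artin, J.~J.~Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem{BC} J.~L.~Burchnall, T.~W.~Chaundy, \emph{Commutative ordinary differential operators}, Proc. London Math. Soc. (2) 21 (1923), 420--440.

\bibitem{DV} K.~De Naeghel, M.~Van den Bergh, \emph{Ideal classes of three dimensional Artin--Schelter regular algebras}, J. Algebra 283 (2005), 399--429; arXiv:math/0503730.

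\bibitem{Di} J.~Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968), 209--242.

\bibitem{Do} I.~V.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.

\bibitem{GK} S.~Grushevsky, I.~Krichever, \emph{Real-normalized differentials and the elliptic Calogero--Moser system}, arXiv:1108.4211.

\bibitem{Kr} I.~M.~Krichever, \emph{Commutative rings of ordinary linear differential operators}, Funct. Anal. Appl. 12 (1978), 175--185.

\bibitem{KZ} I.~Krichever, A.~Zabrodin, \emph{Spin generalization of the Ruijsenaars--Schneider model, the non-abelian 2D Toda chain, and representations of the Sklyanin algebra}, Russian Math. Surveys 50 (1995), 1101--1150.

\bibitem{ML} L.~Makar-Limanov, \emph{Centralizers of rank one in the first Weyl algebra}, SIGMA 17 (2021), 052.

\bibitem{Mi} A.~E.~Mironov, \emph{Self-adjoint commuting ordinary differential operators}, Invent. Math. 197 (2014), 417--431.

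\bibitem{Mo} O.~I.~Mokhov, \emph{On commutative subalgebras of the Weyl algebra related to commuting operators of arbitrary rank and genus}, Math. Notes 94 (2013), 298--300.

\bibitem{Mu} D.~Mumford, \emph{An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations}, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), 115--153.

\bibitem{Ra1} E.~M.~Rains, \emph{The noncommutative geometry of elliptic difference equations}, arXiv:1607.08876.

\bibitem{Ra2} E.~M.~Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.

\bibitem{Sc} I.~Schur, \emph{\"Uber vertauschbare lineare Differentialausdr\"ucke}, Sitzungsber. Berliner Math. Ges. 4 (1905), 2--8.

\bibitem{YZ} A.~Yekutieli, J.~J.~Zhang, \emph{Serre duality for noncommutative projective schemes}, Proc. Amer. Math. Soc. 125 (1997), 697--707.

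\end{thebibliography}

\end{document}
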